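\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\oX}{{\overline X}}
\newcommand{\oT}{{\overline T}}
\newcommand{\oZ}{{\overline Z}}
\newcommand{\ok}{{\overline k}}
\newcommand{\uk}{{\underline k}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A two-sided L\'evy process seen from its supremum]
{A two-sided L\'evy process seen from its supremum:
a short proof of the Engelke--Ivanovs identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engelke and Ivanovs joined a killed L\'evy process and its exponential tilt into
a process $Z$ on the real line. Using excursion theory, they expressed the law of
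$Z$ around its supremum through a process $Y$ made of two conditioned L\'evy
processes. We observe that $Z$ and $Y$ are both reweightings of one killed L\'evy
process, seen from a marked time and from its supremum, respectively. The
identity then follows, in full generality, by a change of variable in an ordinary
integral. The non-killed case and the mixed moving maxima representation of the
associated max-stable process are deduced as well.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a L\'evy process, other than a compound Poisson process, killed at an
exponential time $\zeta$ of rate $q$. The pieces of its path before and after the
time $\oT$ of the supremum $\oX$ are independent \cite{millar,GP}, and they can
be described by conditioning the process to keep a constant sign
\cite{bertoin93,CD}. Engelke and Ivanovs \cite{EI} found a two-sided version of
this picture. They extend $X$ to negative times by means of its Esscher transform
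with parameter $\nu$, killed at rate $p$. For the resulting process $Z$ they
determine the joint law of the supremum, its location and the path around it, in
terms of a process $Y$ built from two conditioned processes. This yields an
explicit mixed moving maxima representation of the max-stable processes studied
by Stoev \cite{stoev}; the Brownian case had been treated in \cite{KSH,EKS}.

The proof in \cite{EI} (we follow the preprint version) writes both sides of the
identity in terms of It\^o excursion measures, by a theorem of Chaumont
\cite{chaumont}. It needs the Markov property of the conditioned process and a
rule for tilting excursion measures. A supremum at a positive time and at a
negative time are handled separately, and an atom at time zero is excluded by an
integral test for regularity. We are not aware of another proof.

None of these steps is needed here. Let $\psi$ be the Laplace exponent of the
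process before killing, and put $\lambda=\psi(\nu)+p-q$. We show that
\begin{itemize}
\item $Z$ is $X$ seen from a time $a\in[0,\zeta)$, under the weight
$p\,e^{\nu X(a)-\lambda a}\,\D a$;
\item $Y$ is $X$ seen from its supremum, under a weight proportional to
$e^{\nu\oX-\lambda\oT}$.
\end{itemize}
The exponential factor in the identity is the ratio of these two weights. The
first description is a direct consequence of time reversal. The second also uses
independence at the supremum, for which we include an elementary proof. Ladder
processes enter only when the normalizing constant is given its name.

The ingredients have a history. For $\nu=1$ and $\lambda=0$, the first description
amounts to the decomposition of a particle system by birth points due to Engelke
and Kabluchko \cite[Sec.~1.4]{EK}, who use the birth point as an alternative to
the supremum. It is also related to the formulas that exchange a shift for a tilt
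in \cite{DM} and \cite[Lem.~1]{DEH}. Factorizing the Esscher density at the
supremum is a step in the proof of \cite[Prop.~1]{EI}, where it serves to compare
excursion measures. Obtaining fluctuation identities from a random walk skeleton
is a classical method, see e.g.\ \cite{PR}. Our contribution is to see that these
observations suffice, once both processes are compared with $X$ itself.

Section~\ref{sec:main} sets up the notation, states the results of \cite{EI} and
derives the representation of the max-stable process. Section~\ref{sec:proofs}
proves the identity and its non-killed version.

\section{Main results}\label{sec:main}

\subsection{The L\'evy process and its tilt}
Let $\xi$ be a L\'evy process that is neither compound Poisson nor monotone. Put
$\psi(\theta)=\log\e e^{\theta\xi(1)}$ and fix $\nu\in\R$ with $\psi(\nu)<\infty$.
The Esscher transform $\xi^\nu$ is the L\'evy process whose law on each interval
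$[0,a]$ has density $e^{\nu\xi(a)-\psi(\nu)a}$ with respect to that of $\xi$.

Let $X$ and $X^\nu$ be independent versions of $\xi$ and $\xi^\nu$, killed at
independent exponential times $\zeta$ and $\zeta^\nu$ of rates $q>0$ and $p>0$.
Throughout,
\[\lambda=\psi(\nu)+p-q.\]
All paths are c\`adl\`ag maps from $\R$ to $\R\cup\{\partial\}$, where $\partial$
is an isolated point; thus $X=\partial$ outside $[0,\zeta)$, and
$X^\nu=\partial$ outside $[0,\zeta^\nu)$. Arithmetic involving $\partial$ gives
$\partial$, while $\partial\vee x=\partial\wedge x=x$. The path space carries the
$\sigma$-algebra generated by the coordinates, which is the Borel
$\sigma$-algebra of the Skorokhod topology.

\subsection{The processes on the real line}
For a path $\omega$, let $\overline\omega$ be the supremum of its real values and
let $T(\omega)=\inf\{t:\omega(t)\vee\omega(t-)=\overline\omega\}$. The path seen
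from a time $a$ with $\omega(a)\ne\partial$, and the path seen from its supremum,
are
\[S_a\omega=\omega(a+\cdot)-\omega(a),\qquad
\omega^*=\omega(T(\omega)+\cdot)-\overline\omega.\]
Directly from the definitions,
\begin{equation}\label{eq:shift}
(S_a\omega)^*=\omega^*,\qquad T(S_a\omega)=T(\omega)-a,\qquad
\overline{S_a\omega}=\overline\omega-\omega(a).
\end{equation}
We call the restrictions $\omega_-$ and $\omega_+$ of $\omega$ to $(-\infty,0)$
and $[0,\infty)$ its \emph{halves}.

Write $\oT=T(X)$. Let $\underline X^\nu$ be the infimum of $X^\nu$, and let
$\underline T^\nu=T(-X^\nu)$ be its time. The two processes of \cite{EI} are
\[
Z(t)=\begin{cases}X(t),&t\ge0,\\ -X^\nu((-t)-),&t<0,\end{cases}
\qquad
Y(t)=\begin{cases}X(\oT+t)-\oX,&t\ge0,\\
\underline X^\nu-X^\nu((\underline T^\nu-t)-),&t<0.\end{cases}
\]
So $Y$ consists of the post-supremum part of $X$ and the post-infimum part of
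$X^\nu$; these are the conditioned processes mentioned above. We abbreviate
$T=T(Z)$.

\subsection{The identity}
Let $(L^{-1},H)$ be the ascending ladder process of $\xi$, a possibly killed
bivariate subordinator, with any normalization of local time. For real
$\alpha,\beta$ put
\[\ok(\alpha,\beta)=-\log\e\big(e^{-\alpha L^{-1}_1-\beta H_1};L^{-1}_1<\infty\big)
\in[-\infty,\infty),\]
and define $\uk$ in the same way from $-\xi$.

\begin{theorem}[{\cite[Thm.~1]{EI}}]\label{thm:main}
For every measurable set of paths $B$, as measures in $t\in\R$ and $x\ge0$,
\begin{equation}\label{eq:main}
\p(Z^*\in B,\,T\in\D t,\,\oZ\in\D x)
=Ce^{-\nu x+\lambda t}\,\p(Y\in B,\,-Y(-t)\in\D x)\,\D t,
\end{equation}
where
\begin{equation}\label{eq:C}
C=\frac{q\,\uk(p+\psi(\nu),\nu)}{\uk(q,0)}
=\frac{p\,\ok(q,0)}{\ok(p+\psi(\nu),-\nu)}\in(0,\infty).
\end{equation}
\end{theorem}

Explicitly, \eqref{eq:main} says that for all measurable $F\ge0$,
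\begin{equation}\label{eq:int}
\e F(Z^*,T,\oZ)=C\,\e I_F(Y),
\end{equation}
where
\[I_F(\omega)=\int_{\{t:\,\omega(-t)\neq\partial\}}
e^{\nu\omega(-t)+\lambda t}\,F(\omega,t,-\omega(-t))\,\D t.\]

If $\nu>0$ and $\psi(\nu)=0$, then $\xi$ drifts to $-\infty$ and $\xi^\nu$ drifts
to $+\infty$. All the definitions above then make sense without killing.

\begin{corollary}[{\cite[Cor.~1]{EI}}]\label{cor}
Let $\nu>0$, $\psi(\nu)=0$ and $p=q=0$. Then \eqref{eq:main} holds with
$\lambda=0$ and with $C$ replaced by
\[C_0=\frac{\uk(0,\nu)}{\uk'(0,0)}
=\frac{\ok(0,0)\,\uk(0,\nu)}{\ok(1,0)\,\uk(1,0)}>0,\]
where $\uk'$ is the right derivative in the first variable.
\end{corollary}

\subsection{Particle systems and mixed moving maxima}
In the setting of Corollary~\ref{cor}, let $\{(U_i,Z_i)\}$ and
$\{(V_i,T_i,Y_i)\}$ be Poisson point processes with respective intensities
\[e^{-\nu u}\D u\,\p(Z\in\D\omega)\qquad\text{and}\qquad
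C_0\,e^{-\nu v}\D v\,\D t\,\p(Y\in\D\omega).\]

\begin{theorem}[{\cite[Thm.~2]{EI}}]\label{thm:mmm}
The systems of paths $\{U_i+Z_i\}$ and $\{V_i+Y_i(\cdot-T_i)\}$ have the same law.
In particular, the max-stable process $\max_i(U_i+Z_i)$ is distributed as the
mixed moving maxima process $\max_i(V_i+Y_i(\cdot-T_i))$.
\end{theorem}

\begin{proof}
As in \cite[Thm.~14]{KSH} and \cite{EI}, both systems are Poisson by the mapping
theorem, so it is enough to compare intensities. Write $Z=\oZ+Z^*(\cdot-T)$,
substitute $v=u+\oZ$ and apply Corollary~\ref{cor}. For measurable $G\ge0$ this
gives
\begin{align*}
\e\int_\R e^{-\nu u}G(u+Z)\,\D u
&=\e\Big[e^{\nu\oZ}\int_\R e^{-\nu v}G(v+Z^*(\cdot-T))\,\D v\Big]\\
&=C_0\,\e\int_\R\int_\R e^{-\nu v}G(v+Y(\cdot-t))\,\D v\,\D t.\qedhere
\end{align*}
\end{proof}

\section{Proofs}\label{sec:proofs}
We use three textbook facts.
\begin{enumerate}
\item[(D)] \emph{Duality} \cite[Lem.~II.2]{bertoin}. For any L\'evy process $\eta$
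and fixed $a>0$, the process $(\eta(a-)-\eta((a-s)-))_{0\le s<a}$ has the law of
$(\eta(s))_{0\le s<a}$.
\item[(U)] \emph{Uniqueness of the time of the supremum}, see
\cite[Prop.~VI.4]{bertoin}. As $\xi$ is not compound Poisson, almost surely $\oT$
is the only $t\in[0,\zeta]$ with $X(t)\vee X(t-)=\oX$.
\item[(W)] \emph{The Wiener--Hopf factors} \cite[Thm.~6.16]{kyprianou}. For
$\alpha,\beta\ge0$,
\[\e e^{-\alpha\oT-\beta\oX}=\frac{\ok(q,0)}{\ok(q+\alpha,\beta)},\qquad
\e e^{-\alpha(\zeta-\oT)-\beta(\oX-X(\zeta-))}=\frac{\uk(q,0)}{\uk(q+\alpha,\beta)}.\]
\end{enumerate}
Fact (W) serves only to express the constant in the form \eqref{eq:C}.

\subsection{The Laplace exponents}
The arguments in \eqref{eq:C} may be negative, so we record the following
extension of (W).

\begin{lemma}\label{lem:WH}
Each formula in \textup{(W)} holds, with a positive denominator, for all real
$\alpha,\beta$ for which its left side is finite.
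\end{lemma}

\begin{proof}
Let $U=\int_0^\infty\p((L^{-1}_u,H_u)\in\cdot\,,L^{-1}_u<\infty)\,\D u$.
Exponential moments of a L\'evy process, finite or not, are exponential functions
of time \cite[Thm.~25.17]{sato}. Hence for all real $\alpha,\beta$,
\[\int e^{-\alpha s-\beta x}\,U(\D s,\D x)
=\int_0^\infty e^{-u\ok(\alpha,\beta)}\,\D u,\]
which is $1/\ok(\alpha,\beta)$ if $\ok(\alpha,\beta)>0$, and is infinite
otherwise. By (W) and uniqueness of Laplace transforms, $(\oT,\oX)$ has the law
$\ok(q,0)e^{-qs}U(\D s,\D x)$. Integrating $e^{-\alpha s-\beta x}$ against this
law proves the first formula. The second is proved in the same way.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}, given Theorem~\ref{thm:main}]
Equating the two expressions in \eqref{eq:C} for $\nu=0$ and $p=1$ gives
\begin{equation}\label{eq:kk}
\frac{q}{\uk(q,0)}=\frac{\ok(q,0)}{\ok(1,0)\,\uk(1,0)}.
\end{equation}
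Now let $\nu>0$, $\psi(\nu)=0$ and $p=q\downarrow0$, so that $\lambda=0$. By
\eqref{eq:kk}, $C=q\,\uk(q,\nu)/\uk(q,0)$ tends to the second expression for
$C_0$.

Kill two fixed paths of $\xi$ and $\xi^\nu$ at $e_1/q$ and $e_2/q$, where
$e_1,e_2$ are independent standard exponential variables, and fix $r>0$. The paths
drift to $-\infty$ and $+\infty$. So, almost surely, for all small $q$ the killing
changes neither $T$ and $\oZ$ nor the restrictions of $Z^*$ and $Y$ to $[-r,r]$.
Let $F(\omega,t,x)\ge0$ be bounded, vanish for $|t|>r$, and depend on $\omega$
only through its restriction to $[-r,r]$. Since $e^{\nu Y(-t)}\le1$, bounded
convergence applies to both sides of \eqref{eq:int}. As $r$ is arbitrary, such $F$
determine the two measures, and the identity follows.

Its left side is a probability measure, so $C_0>0$ and hence $\ok(0,0)>0$. Letting
$q\downarrow0$ in \eqref{eq:kk} now shows that $\uk(0,0)=0$ and
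$\uk'(0,0)=\ok(1,0)\uk(1,0)/\ok(0,0)$. This gives the first expression for $C_0$.
\end{proof}

\subsection{Splitting and change of measure}
The next lemma is the classical splitting theorem \cite{millar,GP}. We prove it so
that no part of the argument is left to excursion theory.

\begin{lemma}\label{lem:split}
The halves $X^*_-$ and $X^*_+$ are independent.
\end{lemma}

\begin{proof}
Let $\sigma_n$ be the last point at which $X$ attains its maximum over the finite
set $n^{-1}\mathbb Z\cap[0,\zeta)$. For a lattice point $a\ge0$, the event
$\{\sigma_n=a\}$ is the intersection of two events:
\begin{itemize}
\item $a<\zeta$, and $X(b)\le X(a)$ for all lattice points $b\in[0,a]$;
\item $(S_aX)_+$ is negative or $\partial$ at all positive lattice points.
\end{itemize}
Given $a<\zeta$, the process $(S_aX)_+$ is a copy of $X_+$ independent of
$(X(s))_{s\le a}$. Therefore, given $\sigma_n=a$, the halves of $S_aX$ are
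independent, and the law of the right half does not depend on $a$. So the halves
of $S_{\sigma_n}X$ are independent.

Right-continuity gives $X(\sigma_n)\to\oX$. Any limit point $t$ of $(\sigma_n)$
thus satisfies $X(t)\vee X(t-)=\oX$, and (U) yields $\sigma_n\to\oT$.
Consequently $(S_{\sigma_n}X)(s)\to X^*(s)$ at every continuity point $s$ of
$X^*$. By Fubini's theorem, Lebesgue almost every $s$ is almost surely such a
point. Independence passes to the limit for finite families of these times, and by
right-continuity they determine both halves of $X^*$.
\end{proof}

Next, reverse $X^\nu$ at its lifetime:
\[R(s)=X^\nu(\zeta^\nu-)-X^\nu((\zeta^\nu-s)-).\]
This is the part of $Z$ before time $0$, read from left to right from its birth
point.

\begin{lemma}\label{lem:weights}
For every measurable functional $G\ge0$,
\begin{align}
\e G(R)&=\frac pq\,\e\big[e^{\nu X(\zeta-)-\lambda\zeta}\,G(X)\big],\label{eq:R}\\
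\e G(Z)&=p\,\e\int_0^\zeta e^{\nu X(a)-\lambda a}\,G(S_aX)\,\D a.\label{eq:Z}
\end{align}
\end{lemma}

\begin{proof}
Let $\xi_\ell$ denote $\xi$ killed at the fixed time $\ell$. By (D), given
$\zeta^\nu=a$, the law of $R$ is that of $\xi_a$ weighted by
$e^{\nu\xi(a)-\psi(\nu)a}$. Integrating against $pe^{-pa}\D a$, and using
$\xi(a)=\xi(a-)$ a.s., gives \eqref{eq:R}.

Let $W$ be the path that follows $R$ and then continues with the increments of
$X$, so that $Z=S_{\zeta^\nu}W$. Given $\zeta^\nu=a$ and $\zeta=\ell-a$,
independence of increments shows that the law of $W$ is that of $\xi_\ell$, with
the same weight as before. Hence
\[\e G(Z)=\iint_{0<a<\ell}pe^{-pa}\,qe^{-q(\ell-a)}\,
\e\big[e^{\nu\xi(a)-\psi(\nu)a}G(S_a\xi_\ell)\big]\,\D a\,\D\ell.\]
The deterministic factors multiply to $pe^{-\lambda a}\cdot qe^{-q\ell}$, which
gives \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
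Factor the weight in \eqref{eq:R} at the supremum:
\[e^{\nu X(\zeta-)-\lambda\zeta}=A_-A_+,\qquad A_-=e^{\nu\oX-\lambda\oT},\qquad
A_+=e^{\nu(X(\zeta-)-\oX)-\lambda(\zeta-\oT)}.\]
Here $A_-$ is a function of $X^*_-$ and $A_+$ is a function of $X^*_+$. Indeed,
each is determined by the lifetime of that half and its value at the far end, and
equals $1$ if that half is identically $\partial$.

\emph{The law of $Y$.} By \eqref{eq:R} and (U), the time of the supremum of $R$ is
almost surely unique. It is therefore $\zeta^\nu-\underline T^\nu$, and
$\overline R=X^\nu(\zeta^\nu-)-\underline X^\nu$. Comparing with the definition of
$Y$, we see that $Y_-=R^*_-$. So \eqref{eq:R} and Lemma~\ref{lem:split} give, for
measurable $K\ge0$,
\[\e K(Y_-)=\frac pq\,\e A_+\cdot\e[A_-K(X^*_-)].\]
Taking $K=1$ shows that the positive quantities $\e A_\pm$ are finite, and that
\begin{equation}\label{eq:norm}
p\,\e A_-=q/\e A_+.
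\end{equation}
Thus the law of $Y_-$ has density $A_-/\e A_-$ with respect to that of $X^*_-$.
The other half $Y_+=X^*_+$ is independent of $Y_-$ by construction, and of $X^*_-$
by Lemma~\ref{lem:split}. Hence, for measurable $G\ge0$,
\begin{equation}\label{eq:Y}
\e[A_-G(X^*)]=\e A_-\cdot\e G(Y).
\end{equation}

\emph{The change of variable.} By \eqref{eq:Z} and \eqref{eq:shift},
\[\e F(Z^*,T,\oZ)
=p\,\e\int_0^\zeta e^{\nu X(a)-\lambda a}\,F(X^*,\oT-a,\oX-X(a))\,\D a.\]
Put $t=\oT-a$. Then $a\in[0,\zeta)$ means $X^*(-t)\ne\partial$, and
$X(a)=\oX+X^*(-t)$. The inner integral becomes $A_-I_F(X^*)$, so by \eqref{eq:Y},
\[\e F(Z^*,T,\oZ)=p\,\e[A_-I_F(X^*)]=p\,\e A_-\cdot\e I_F(Y).\]
This is \eqref{eq:int}, with $C$ the common value in \eqref{eq:norm}.

\emph{The constant.} Since $q+\lambda=p+\psi(\nu)$, Lemma~\ref{lem:WH} gives
\[\e A_-=\frac{\ok(q,0)}{\ok(p+\psi(\nu),-\nu)},\qquad
\e A_+=\frac{\uk(q,0)}{\uk(p+\psi(\nu),\nu)}.\]
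So the two sides of \eqref{eq:norm} are the two expressions in \eqref{eq:C}.
\end{proof}

\begin{remark}
The splitting lemma is a special case of the theorem, so every proof has to
account for it. To see this, take $\nu=0$ and $p=q$, so that $C=q$, and let
$|\omega|$ be the length of the life interval of $\omega$. Then \eqref{eq:int} and
\eqref{eq:Z} express $\e G(Z^*)$ as $q\,\e[|Y|G(Y)]$ and as $q\,\e[|X^*|G(X^*)]$.
Since $|X^*|=\zeta>0$, it follows that $X^*$ has the law of $Y$, whose halves are
independent by construction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bertoin93} J.~Bertoin. Splitting at the infimum and excursions in
half-lines for random walks and L\'evy processes. \emph{Stochastic Process.
Appl.}, 47:17--35, 1993.

\bibitem{bertoin} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University
Press, 1996.

\bibitem{chaumont} L.~Chaumont. On the law of the supremum of L\'evy processes.
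\emph{Ann. Probab.}, 41:1191--1217, 2013.

\bibitem{CD} L.~Chaumont and R.~A. Doney. On L\'evy processes conditioned to stay
positive. \emph{Electron. J. Probab.}, 10:948--961, 2005.

\bibitem{DEH} K.~D\c{e}bicki, S.~Engelke and E.~Hashorva. Generalized Pickands
constants and stationary max-stable processes. \emph{Extremes}, 20:493--517, 2017.
arXiv:1602.01613.

\bibitem{DM} A.~B. Dieker and T.~Mikosch. Exact simulation of Brown--Resnick
random fields at a finite number of locations. \emph{Extremes}, 18:301--314, 2015.

\bibitem{EI} S.~Engelke and J.~Ivanovs. A L\'evy process on the real line seen
from its supremum and max-stable processes. arXiv:1405.3443, 2014. Published as: A
L\'evy-derived process seen from its supremum and max-stable processes.
\emph{Electron. J. Probab.}, 21(14):1--19, 2016. Result numbers refer to the
preprint.

\bibitem{EK} S.~Engelke and Z.~Kabluchko. Max-stable processes and stationary
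systems of L\'evy particles. \emph{Stochastic Process. Appl.}, 125:4272--4299,
2015. arXiv:1412.7444.

\bibitem{EKS} S.~Engelke, Z.~Kabluchko and M.~Schlather. An equivalent
representation of the Brown--Resnick process. \emph{Statist. Probab. Lett.},
81:1150--1154, 2011.

\bibitem{GP} P.~Greenwood and J.~Pitman. Fluctuation identities for L\'evy
processes and splitting at the maximum. \emph{Adv. in Appl. Probab.},
12:893--902, 1980.

\bibitem{KSH} Z.~Kabluchko, M.~Schlather and L.~de~Haan. Stationary max-stable
fields associated to negative definite functions. \emph{Ann. Probab.},
37:2042--2065, 2009.

\bibitem{kyprianou} A.~E. Kyprianou. \emph{Introductory Lectures on Fluctuations
of L\'evy Processes with Applications}. Springer, 2006.

\bibitem{millar} P.~W. Millar. Zero-one laws and the minimum of a Markov process.
\emph{Trans. Amer. Math. Soc.}, 226:365--391, 1977.

\bibitem{PR} E.~A. Pecherskii and B.~A. Rogozin. On joint distributions of random
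variables associated with fluctuations of a process with independent increments.
\emph{Theory Probab. Appl.}, 14:410--423, 1969.

\bibitem{sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press, 1999.

\bibitem{stoev} S.~A. Stoev. On the ergodicity and mixing of max-stable processes.
\emph{Stochastic Process. Appl.}, 118:1679--1705, 2008.

\end{thebibliography}

\end{document}
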